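\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calT}{\mathcal T}
\newcommand{\Hscat}{\calH_{\mathrm{scat}}}
\newcommand{\Hint}{\calH_{\mathrm{int}}}
\newcommand{\Hsur}{\calH_{\mathrm{sur}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
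\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title[Spatial descriptions of scattering with conical decay]{Spatial descriptions of scattering for Schr\"odinger operators with conical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on $\R^d$ whose potential decays, at a short-range or long-range rate, in an open cone $U$. Nothing is assumed about the shape of $U$ or about the operator on $F=\R^d\setminus U$. We construct the wave operator and describe both its range and the orthogonal complement of its range in terms of position alone. For states in the complement, $x/t$ is asymptotically confined to $F+F$, and no point of this set in $U$ can be omitted. Hence these states leave $U$ for every such operator if and only if $F$ is convex. For each circular cone of aperture less than $\pi$ in dimension $d\geq2$, we construct a smooth bounded potential vanishing on the cone and a state that lies in the cone with probability tending to one, yet is orthogonal to all scattering states. This extends the main theorem of Black and Malinovitch and settles the case of narrow cones left open in their work.
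\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intro}
In this paper, we determine how much of the scattering theory of a Schr\"odinger operator can be read off from the position of the particle when the potential decays only in some directions. We show that repeated position measurements always separate the scattering states from the rest. Whether the simplest description, by a single measurement, is valid depends on a convexity condition.

We begin with the classical case. Let $H=H_0+V$ on $\calH=L^2(\R^d)$, where $H_0=-\frac12\Delta$ and $V$ is real and bounded. If $\sup_{|x|>r}|V(x)|$ is integrable in $r$, then the wave operator
\[
\Omega=\slim_{t\to\infty}e^{itH}e^{-itH_0}
\]
exists, and Enss \cite{Enss} showed that its range is the continuous subspace of $H$. For time-dependent potentials, Kitada and Yajima \cite{KY} described the range by localization in phase space.

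If $V$ does not decay in all directions, a state may escape to infinity without becoming free. For potentials decaying away from a subspace, Black and Malinovitch \cite{BM1} proved that
\begin{equation}\label{surface}
\calH=\Ran(\Omega)\oplus\Hsur ,
\end{equation}
where the surface states $\Hsur$ are those whose distance from the subspace is $o(t)$. In \cite{BM2}, which is the closest earlier work, they considered bounded potentials with short-range decay inside a family of circular cones. Their main theorem states that $\Omega$ exists on the states with momentum in these cones, and it describes $\Ran(\Omega)$ and $\Ran(\Omega)^\perp$ in terms of position and momentum jointly. They obtained descriptions by position alone only when every cone has aperture at least $\pi$. For a narrower cone, they pointed out that their results do not exclude non-scattering states that enter the cone and bounce off its boundary.

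We improve on \cite{BM2} in three ways.
\begin{enumerate}
\item The hypotheses are weaker. The potential need only decay locally uniformly in an open cone $U$, where it may have a long-range part and local singularities. On $F=\R^d\setminus U$ the operator is arbitrary.
\item We describe both $\Ran(\Omega)$ and $\Ran(\Omega)^\perp$ by position alone, for every $U$. We also show that for states in $\Ran(\Omega)^\perp$, the ratio $x/t$ is asymptotically confined to $F+F$ (Theorem \ref{main}).
\item The decomposition \eqref{surface} holds for all such operators if and only if $F$ is convex (Corollary \ref{dichotomy}). Otherwise bouncing states exist, and their probability of being in $U$ can tend to one (Theorem \ref{bounce}). This happens, under the hypotheses of \cite{BM2}, for every circular cone of aperture less than $\pi$.
\end{enumerate}

The positive results use the propagation observables of Sigal and Soffer \cite{SS} and Graf \cite{Graf}, and intermediate wave operators as in Deift and Simon \cite{DS}. Related cutoffs are used by Soffer and Wu to isolate the free channel; see the survey \cite{Soffer}. Existence of wave operators under conditions local in the velocity is classical \cite{Hor}, and our long-range modifier is that of Derezi\'nski and G\'erard \cite{DG}. Hassell, Jia and Wu \cite{HJW} recently studied scattering localized in $x/t$ for nonlinear equations.

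The bouncing states follow a classical orbit that is attracting after rescaling. This mechanism is known from the spiraling states of Cornean, Herbst and Skibsted \cite{CHS} for magnetic fields. Here the orbit runs between concave mirrors, as in a stable optical resonator, and we replace the mirrors by steep potentials in the usual way (compare \cite{RRT}). Lenses and reflecting barriers on growing scales were also used by Becker and Yang \cite{BY}, for the different purpose of producing pure point spectrum.

\section{Model}\label{Model}
Let $U\subset\R^d\setminus\{0\}$ be a nonempty open cone, meaning that $tU=U$ for all $t>0$. Put
\[
F=\R^d\setminus U,\qquad F+F=\{y+y'\mid y,y'\in F\}.
\]
Then $F+F$ is the union of all segments with endpoints in $F$. It contains $F$, with equality exactly when $F$ is convex.

Let $V=V_S+V_L$ on $U$, where $V_S\in L^2_{\mathrm{loc}}(U)$ and $V_L\in C^2(U)$ are real. For compact $K\subset U$, set
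\[
\eps_K(t)=\|\chi_{tK}V_S(H_0+1)^{-1}\|+\sum_{|\alpha|\leq2}t^{|\alpha|-1}\sup_{tK}|\partial^\alpha V_L| ,
\]
where $\chi$ denotes an indicator function. We call a self-adjoint operator $H$ on $\calH$ \emph{admissible} for $U$ if it extends $(H_0+V)|_{C_c^\infty(U)}$ for some such $V$ and
\begin{equation}\label{decay}
\eps_K\text{ is integrable near }t=\infty\text{ for every compact }K\subset U .
\end{equation}
No uniformity in $K$ is required, and $H$ need not be bounded below. The following examples are taken up again in Section \ref{Examples}.

\begin{example}[Families of circular cones]\label{family}
Let $\calC_i=x_i+\{x\mid x\cdot e_i>|x|\cos\gamma_i\}$, where $|e_i|=1$ and $2\gamma_i\in(0,2\pi)$ is the aperture. Put
\[
\calA_r=\bigcup_i\{x\mid \dist(x,\calC_i^c)>r\},\qquad U=\bigcup_i(\calC_i-x_i).
\]
The hypothesis of \cite{BM2} is that $V\in L^\infty(\R^d)$ and $\int_0^\infty\|\chi_{\calA_r}V\|_\infty\,dr<\infty$. A compact $K\subset U$ is covered by finitely many balls, each with closure in one of the cones $\calC_i-x_i$. Hence there is $v>0$ with
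\begin{equation}\label{KinA}
tK\subset\calA_{vt}\quad\text{for all large }t .
\end{equation}
Thus every operator considered in \cite{BM2} is admissible, with $V_L=0$.
\end{example}

\begin{example}[Long-range potentials]\label{long}
Let $F\neq\R^d$ be a closed cone and let $V\in C^2(\R^d)$ be real. If $|\partial^\alpha V(x)|\leq C(1+\dist(x,F))^{-\epsilon-|\alpha|}$ for $|\alpha|\leq2$ and some $\epsilon>0$, then $H_0+V$ is admissible for $\R^d\setminus F$.
\end{example}

\section{Definitions and Results}\label{Def}
\subsection{Notation and Conventions}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $\calH$ or the operator norm, and error terms refer to these norms. Inner products are linear in the second argument.
\item $p=-i\nabla$ and $\psi_t=e^{-itH}\psi$.
\item $B(y,r)$ is an open ball and $[y,y']$ is a closed segment in $\R^d$.
\item $K\Subset U$ means that $K$ is a compact subset of $U$.
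\item Points of phase space are written $(y,\xi)$, where $y$ stands for $x/t$, and $\pi(y,\xi)=y$.
\item $C_b^\infty$ is the space of smooth functions that are bounded together with all their derivatives.
\item $\calG=\{g\in C_c^\infty(U)\mid 0\leq g\leq1\}$.
\item $\calD=\chi_U(p)\calH$. The wave operator is defined on $\calD$ and extended by zero to $\calD^\perp$.
\item $\Op_T(a)$ is the Weyl operator $a^w(x/T,p)$. Its standard properties (Q1)--(Q5) are listed in Appendix \ref{App}.
\end{itemize}

\subsection{Definition of the scattering and interacting subspaces}
The scattering subspace consists of the states that eventually stay well inside $U$:
\[
\Hscat=\{\psi\in\calH\mid \exists K\Subset U:\ \lim_{t\to\infty}\|\chi_{(tK)^c}\psi_t\|=0\}.
\]
For $g\in\calG$ and an integer $N\geq1$, let
\[
G(t)=e^{itH}g(x/t)e^{-itH},\qquad G_N(t)=G(t_{N^2})\cdots G(t_1)G(t_0),\qquad t_j=\Big(1+\frac jN\Big)t .
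\]
Then $\|G_N(t)\psi\|^2$ is the probability of passing the position filter $g(x/t_j)$ at each of a sequence of times between $t$ and $(N+1)t$. The interacting subspace consists of the states that fail this test:
\[
\Hint=\{\psi\in\calH\mid \forall g\in\calG:\ \lim_{N\to\infty}\limsup_{t\to\infty}\|G_N(t)\psi\|=0\}.
\]
It contains the surface subspace
\[
\Hsur=\{\psi\in\calH\mid \forall K\Subset U:\ \lim_{t\to\infty}\|\chi_{tK}\psi_t\|=0\}.
\]
Unlike the spaces called $\Hscat$ and $\Hint$ in \cite{BM2}, these are defined without reference to momentum. Our main theorem is the following.

\begin{theorem}\label{main}
Let $H$ be admissible for an open cone $U$.
\begin{enumerate}[label={(\roman*)}]
\item\label{ex} (Existence) There is a real function $S(t,\xi)$, depending only on $V_L$ and $U$ and equal to $t|\xi|^2/2$ if $V_L=0$, such that
\[
\Omega\varphi=\lim_{t\to\infty}e^{itH}e^{-iS(t,p)}\varphi
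\]
exists for all $\varphi\in\calD$. Moreover, $e^{-isH}\Omega=\Omega e^{-isH_0}$ and $[0,\infty)\subset\sigma_{\mathrm{ac}}(H)$.
\item\label{desc} (Spatial description of the scattering states and their complement) We have
\[
\Ran(\Omega)=\overline{\Hscat},\qquad \Ran(\Omega)^\perp=\Hint .
\]
Moreover, for all $\psi\in\calH$ and $g\in\calG$,
\begin{equation}\label{product}
\lim_{N\to\infty}\limsup_{t\to\infty}\|G_N(t)\psi-\Omega\chi_{\{g=1\}}(p)\Omega^*\psi\|=0 .
\end{equation}
\item\label{conf} (Confinement) If $\psi\in\Hint$ and $K$ is a compact set disjoint from $F+F$, then $\|\chi_{tK}\psi_t\|\to0$. In particular, $\Hint=\Hsur$ if $F$ is convex.
\end{enumerate}
\end{theorem}

We also show that part \ref{conf} is sharp for every $U$.

\begin{theorem}\label{bounce}
Suppose that $F$ is not convex, and let $y_0\in(F+F)\cap U$ and $r>0$. There are a smooth bounded potential $V\geq0$ on $\R^d$ and a unit vector $\psi$ with the following properties.
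\begin{enumerate}[label={(\roman*)}]
\item For every $K\Subset U$, $V$ vanishes on $tK$ for all large $t$. Thus $H=H_0+V$ is admissible with $V_L=0$.
\item $\psi\perp\Ran(\Omega)$.
\item $\displaystyle\sup_{K\Subset U}\liminf_{t\to\infty}\|\chi_{tK}\psi_t\|=1$ and $\displaystyle\limsup_{t\to\infty}\|\chi_{tB(y_0,r)}\psi_t\|=1$.
\end{enumerate}
If $d\geq2$ and $U$ is a circular cone of aperture less than $\pi$, then $V$ can be chosen to vanish on all of $U$.
\end{theorem}

\begin{corollary}\label{dichotomy}
The following are equivalent.
\begin{enumerate}[label={(\alph*)}]
\item $F$ is convex.
\item For every admissible $H$, $\Ran(\Omega)^\perp=\Hsur$.
\item For every admissible $H$, $\Ran(\Omega)=\{\psi\mid \sup_{K\Subset U}\liminf_{t\to\infty}\|\chi_{tK}\psi_t\|=\|\psi\|\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{main} shows that (a) implies (b). The set in (c) is closed, contains $\Hscat$ and is orthogonal to $\Hsur$, so (b) implies (c). By Theorem \ref{bounce}, (c) implies (a).
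\end{proof}

\section{Existence of the Wave Operator $\Omega$}\label{Existence}
In this section and the next, $H$ is admissible for $U$. We start with two consequences of \eqref{decay}.

\begin{lemma}\label{basic}
For every $K\Subset U$ we have $t\eps_K(t)\to0$. If $\phi\in C_c^\infty(U)$ and $t$ is large, then $\phi(x/t)D(H_0)\subset D(H)$, and $H=H_0+V$ on this set.
\end{lemma}
\begin{proof}
Let $K'=\{\sigma y\mid \frac12\leq\sigma\leq1,\ y\in K\}$. For $t\leq s\leq2t$ we have $tK\subset sK'$, so $\eps_K(t)\leq2\eps_{K'}(s)$. Therefore $t\eps_K(t)\leq2\int_t^{2t}\eps_{K'}\to0$. In particular, $(H_0+V)\phi(x/t)$ is bounded from $D(H_0)$ to $\calH$ for large $t$. The second claim follows because $C_c^\infty(\R^d)$ is a core for $H_0$ and $H$ is closed.
\end{proof}

Next we define $S$. Let $\{\phi_j\}_{j\geq1}\subset C_c^\infty(U)$ be a locally finite partition of unity on $U$, and let $\kappa:\R\to[0,1]$ be smooth, with $\kappa=0$ on $(-\infty,0]$ and $\kappa=1$ on $[1,\infty)$. The functions
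\[
e_j(t)=\sum_{|\alpha|\leq2}t^{|\alpha|-1}\|\partial_x^\alpha(\phi_j(x/t)V_L)\|_\infty
\]
are $O(\eps_{\supp\phi_j}(t))$. So we may choose $T_j\geq j$ such that $\int_{T_j}^\infty e_j\leq2^{-j}$, and $te_j(t)\leq2^{-j}$ for $t\geq T_j$. Put
\[
V^\sharp(t,x)=\sum_j\kappa(t-T_j)\phi_j(x/t)V_L(x).
\]
For every $K\Subset U$ we have $V^\sharp(t)=V_L$ on $tK$ for large $t$. Also $\|V^\sharp(t)\|_\infty\to0$, and
\begin{equation}\label{DGcond}
\int_0^\infty(1+t)^{|\alpha|-1}\|\partial_x^\alpha V^\sharp(t)\|_\infty\,dt<\infty,\qquad|\alpha|=1,2 .
\end{equation}
Let $\Lambda(t)$ be the unitary propagator of $H^\sharp(t)=H_0+V^\sharp(t)$ with $\Lambda(0)=1$. It preserves $D(H_0)$. We use the following result \cite[Theorem 3.4.1]{DG}: \emph{for a bounded real time-dependent potential satisfying \eqref{DGcond}, there is a real function $S(t,\xi)$ such that}
\begin{equation}\label{sharp}
\Omega^\sharp=\slim_{t\to\infty}\Lambda(t)^*e^{-iS(t,p)}
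\end{equation}
\emph{exists and is unitary.} If $V_L=0$, this result is not needed: we take $S=t|\xi|^2/2$ and $\Omega^\sharp=1$.

\begin{lemma}\label{diagonal}
For $a\in C_b^\infty(\R^{2d})$ and $\varphi\in\calH$, we have $\|(\Op_t(a)-a(p,p))e^{-iS(t,p)}\varphi\|\to0$.
\end{lemma}
\begin{proof}
By \eqref{sharp} and density, we may replace $e^{-iS(t,p)}\varphi$ by $\Lambda(t)\varphi$ with $\varphi$ Schwartz. The Heisenberg derivative of $x_l-tp_l$ with respect to $H^\sharp(t)$ is $t\partial_lV^\sharp(t)$. By \eqref{DGcond},
\[
\|(x_l-tp_l)\Lambda(t)\varphi\|\leq\|x_l\varphi\|+\|\varphi\|\int_0^ts\|\nabla V^\sharp(s)\|_\infty\,ds=o(t).
\]
Taylor's formula gives $a(y,\xi)-a(\xi,\xi)=\sum_lb_l(y,\xi)(y_l-\xi_l)$ with $b_l\in C_b^\infty$. Hence
\[
\Op_t(a)-a(p,p)=\sum_l\Op_t(b_l)(x_l/t-p_l)+O(t^{-1}),
\]
and the claim follows.
\end{proof}

The next lemma lets us compute commutators with $H$ without knowing how $H$ acts on $F$.

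\begin{lemma}\label{commutator}
Let $a\in C_c^\infty(U\times\R^d)$ be real, let $\phi\in\calG$ equal $1$ near $\pi(\supp a)$, and put $K=\supp\phi$ and $A_t=\phi(x/t)\Op_t(a)\phi(x/t)$. Then $A_t-\Op_t(a)$ and its $t$-derivative are $O(t^{-\infty})$. If $t$ is large and $H',H''\in\{H,H^\sharp(t)\}$, then $A_t\calH\subset D(H')$ and
\[
i(H'A_t-A_tH'')=t^{-1}\Op_t(\xi\cdot\nabla_ya)+O(\eps_K(t)+t^{-2}).
\]
The estimates are uniform for bounded families of symbols supported in a fixed compact set.
\end{lemma}
\begin{proof}
By (Q3) and (Q4), $A_t-\Op_t(a)$ and its derivative are $O(t^{-\infty})$ as maps from $\calH$ to $D(H_0)$, and $(H_0+1)A_t=O(1)$. In particular, $V_SA_t=O(\eps_K(t))$. The function $w=\phi(x/t)V_L$ satisfies $\|w\|_\infty=O(1)$ and $\|\nabla w\|_\infty=O(\eps_K(t))$. By Lemma \ref{basic}, for either choice of $H'$,
\[
H'A_t=(H_0+w)\Op_t(a)+O(\eps_K(t)+t^{-2}).
\]
Now subtract the adjoint of the same identity for $H''$ and apply (Q4).
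\end{proof}

\begin{proof}[Proof of part \ref{ex} of Theorem \ref{main}]
Let $f\in C_c^\infty(U)$ be real and nonzero. Choose a real $\beta\in C_c^\infty((0,\dist(\supp f,F)))$ with $\int\beta(r)^2\,dr/r=1$, and set
\begin{equation}\label{observable}
a(y,\xi)=f(\xi)^2\int_{|y-\xi|}^\infty\beta(r)^2\,\frac{dr}r,\qquad b(y,\xi)=f(\xi)\beta(|y-\xi|).
\end{equation}
Both symbols lie in $C_c^\infty(U\times\R^d)$, and
\[
a(\xi,\xi)=f(\xi)^2,\qquad(\xi-y)\cdot\nabla_ya=b^2 .
\]
Let each of $u_1(t),u_2(t)$ be of the form $e^{-itH}\varphi$ with $\varphi\in D(H)$, or $\Lambda(t)\varphi$ with $\varphi\in D(H_0)$. By Lemma \ref{commutator}, (Q1) and (Q4), there is $T$ such that for $t\geq T$
\begin{equation}\label{heis}
\frac d{dt}\langle u_1,A_tu_2\rangle=\frac1t\langle\Op_t(b)u_1,\Op_t(b)u_2\rangle+O(\eps_K(t)+t^{-2})\|u_1\|\|u_2\| .
\end{equation}
Taking $u_1=u_2$ and using the boundedness of $A_t$, we get $\int_T^\infty\|\Op_t(b)u_1\|^2\,dt/t\leq C\|u_1\|^2$. Then \eqref{heis} and the Cauchy--Schwarz inequality bound the variation of $\langle u_1,A_tu_2\rangle$ on $[s,\infty)$ by
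\[
C\|u_1\|\Big[\Big(\int_s^\infty\|\Op_t(b)u_2\|^2\frac{dt}t\Big)^{1/2}+\|u_2\|\int_s^\infty(\eps_K(t)+t^{-2})\,dt\Big].
\]
The bracket is independent of $u_1$ and tends to $0$ as $s\to\infty$. By density, $e^{itH}\Op_t(a)\Lambda(t)$ converges strongly to some operator $\Gamma$, and its adjoint converges strongly to $\Gamma^*$.

By \eqref{sharp} and Lemma \ref{diagonal},
\[
\Gamma\Omega^\sharp\varphi=\lim_{t\to\infty}e^{itH}e^{-iS(t,p)}f(p)^2\varphi .
\]
The vectors $f(p)^2\varphi$ are dense in $\calD$. So $\Omega$ exists and is isometric on $\calD$, and $\Gamma=\Omega f(p)^2(\Omega^\sharp)^*$. For later use, we note that this gives
\begin{equation}\label{detect}
\lim_{t\to\infty}\|\Op_t(a)\psi_t\|=\|\Gamma^*\psi\|=\|f(p)^2\Omega^*\psi\|,\qquad\psi\in\calH .
\end{equation}

Finally, fix $s\in\R$. Since $\|V^\sharp(t)\|_\infty\to0$, we have $\|\Lambda(t+s)-e^{-isH_0}\Lambda(t)\|\to0$. By \eqref{sharp}, $e^{-iS(t+s,p)}-e^{-iS(t,p)}e^{-isH_0}\to0$ strongly, which yields $e^{-isH}\Omega=\Omega e^{-isH_0}$. As $U$ is a nonempty open cone, $H_0|_{\calD}$ has absolutely continuous spectrum $[0,\infty)$.
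\end{proof}

\section{Description of $\Ran(\Omega)$ and $\Ran(\Omega)^\perp$}
We first locate the part of phase space that a state can visit. The spatial descriptions then reduce to geometry.

\subsection{Propagation inside $U$}
For a symbol $a$ and $s\in\R$, write $a_s(y,\xi)=a(y-s\xi,\xi)$.

\begin{lemma}\label{egorov}
Let $a\in C_c^\infty(\R^{2d})$ be real and let $s\in\R$. Suppose that $[y,y+s\xi]\subset U$ for all $(y,\xi)\in\supp a$. Then
\[
\|e^{-istH}\Op_t(a)-\Op_t(a_s)e^{-istH}\|\to0\quad\text{as }t\to\infty .
\]
\end{lemma}
\begin{proof}
For $\sigma$ between $0$ and $s$, the symbols $a_\sigma$ are supported in a fixed compact subset of $U\times\R^d$. So Lemma \ref{commutator} applies to all of them with one cutoff $\phi$. Since $\partial_\sigma a_\sigma=-\xi\cdot\nabla_ya_\sigma$, the $\sigma$-derivative of
\[
e^{i\sigma tH}\phi(x/t)\Op_t(a_\sigma)\phi(x/t)e^{-i\sigma tH}
\]
is $O(t\eps_K(t)+t^{-1})$. This tends to $0$ by Lemma \ref{basic}.
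\end{proof}

\begin{lemma}\label{tight}
For each $\psi\in\calH$ there are numbers $\eta(M)$, tending to $0$ as $M\to\infty$, with the following property. If $g\in\calG$ and $f\in C_c^\infty(\R^d;[0,1])$ equals $1$ on $B(0,M)$, then
\[
\limsup_{t\to\infty}\|g(x/t)\psi_t-\Op_t(g(y)f(\xi))\psi_t\|\leq\eta(M).
\]
\end{lemma}
\begin{proof}
By (Q1), it is enough to bound $u=\chi_{\{|p|\geq M\}}g(x/t)\psi_t$, and by density we may assume $\psi\in D(H)$. With $\varphi=(H_0+1)^{-1}u$, Lemma \ref{basic} gives
\begin{align*}
\|u\|^2&=\langle\psi_t,g(x/t)(H_0+1)\varphi\rangle\\
&=\langle(H+1)\psi_t,g(x/t)\varphi\rangle-\langle\psi_t,(Vg(x/t)+[H_0,g(x/t)])\varphi\rangle\\
&\leq\big(2M^{-2}\|(H+1)\psi\|+o(1)\big)\|u\| .\qedhere
\end{align*}
\end{proof}

Define the closed set $\WF(\psi)\subset\R^{2d}$ as follows: $z\notin\WF(\psi)$ if $\|\Op_t(a)\psi_t\|\to0$ for some $a\in C_c^\infty(\R^{2d})$ with $a(z)\neq0$. By a partition of unity, any $a\in C_c^\infty$ supported off $\WF(\psi)$ is a finite sum of smooth multiples of such symbols. So (Q1) gives
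\begin{equation}\label{offWF}
\|\Op_t(a)\psi_t\|\to0\quad\text{whenever }a\in C_c^\infty(\R^{2d})\text{ and }\supp a\cap\WF(\psi)=\emptyset .
\end{equation}

\begin{proposition}\label{WFprop}
Let $\psi\in\calH$ and $(y,\xi)\in\WF(\psi)$.
\begin{enumerate}[label={(\alph*)}]
\item If $y'\in[y,\xi]$ and $[y,y']\subset U$, then $(y',\xi)\in\WF(\psi)$.
\item The segment $[y-\xi,y]$ meets $F$.
\item If $\psi\perp\Ran(\Omega)$, then the segment $[y,\xi]$ meets $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Since $\WF(\psi)$ is closed, we may assume that $y'=(y+s\xi)/(1+s)$ with $s\geq0$. As $U$ is a cone, $[y,y+s\xi]\subset U$. Let $a$ be real, supported close to $(y,\xi)$ and nonzero at that point. Then $\Op_t(a_s)=\Op_{(1+s)t}(\tilde a)$ for a symbol $\tilde a$ supported close to $(y',\xi)$. By Lemma \ref{egorov},
\[
\|\Op_t(a)\psi_t\|=\|\Op_{(1+s)t}(\tilde a)\psi_{(1+s)t}\|+o(1).
\]
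If $(y',\xi)\notin\WF(\psi)$ and $\supp a$ is small enough, the right side tends to $0$ by \eqref{offWF}. This contradicts $(y,\xi)\in\WF(\psi)$.

(b) Suppose that $[y-\xi,y]\subset U$, and take $a$ as above. Lemma \ref{egorov} with $s=-1$ gives $\|\Op_t(a)\psi_t\|=\|\Op_t(a_{-1})\psi\|+o(1)$. Since $0\notin\pi(\supp a_{-1})$, this tends to $0$ by (Q3), which is again a contradiction.

(c) If $[y,\xi]\subset U$, then $(\xi,\xi)\in\WF(\psi)$ by (a). This contradicts \eqref{detect} when $f(\xi)\neq0$.
\end{proof}

\begin{remark}
Part (c) and Lemma \ref{diagonal} show that $e^{itH}\Op_t(a)e^{-itH}\to\Omega\,a(p,p)\Omega^*$ strongly for every $a\in C_c^\infty$ supported in $\{(y,\xi)\mid[y,\xi]\subset U\}$. This is the counterpart in our setting of the microlocal description in \cite{BM2}.
\end{remark}

\subsection{Characterizing $\Ran(\Omega)$}
Lemma \ref{diagonal} implies that
\begin{equation}\label{velocity}
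e^{itH}g(x/t)e^{-itH}\Omega\varphi\to\Omega g(p)\varphi,\qquad\varphi\in\calD,\ g\in C_c^\infty(\R^d).
\end{equation}
If $\supp\hat\varphi\Subset U$, take $g\in\calG$ equal to $1$ on this support. Then \eqref{velocity} shows that $\Omega\varphi\in\Hscat$, with $K=\supp g$. Hence $\Ran(\Omega)\subset\overline{\Hscat}$. Since $\Ran(\Omega)$ is closed, the opposite inclusion follows from the next proposition with $Z$ compact.

\begin{proposition}\label{stay}
Let $Z\subset U$ be closed in $\R^d$, and let $Z_r=\{y\in Z\mid|y|\leq r\}$. If
\[
\lim_{r\to\infty}\limsup_{t\to\infty}\|\chi_{(tZ_r)^c}\psi_t\|=0,
\]
then $\psi\in\Ran(\Omega)$.
\end{proposition}
\begin{proof}
By (Q3), $\WF(\psi)\subset Z\times\R^d$. We claim that $[y,\xi]\subset U$ for all $(y,\xi)\in\WF(\psi)$. Otherwise, let $y'$ be the point of $[y,\xi]\cap F$ nearest to $y$. Then $y'\neq y$, and Proposition \ref{WFprop}(a) shows that $[y,y']\setminus\{y'\}\subset Z$. Hence $y'\in Z\subset U$, which is absurd.

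Let $\psi'\perp\Ran(\Omega)$. By the claim and Proposition \ref{WFprop}(c), the closed sets $\WF(\psi)$ and $\WF(\psi')$ are disjoint. Any $a\in C_c^\infty(\R^{2d})$ is therefore the sum of a symbol supported off $\WF(\psi)$ and one supported off $\WF(\psi')$. So $\langle\psi'_t,\Op_t(a)\psi_t\rangle\to0$ by \eqref{offWF}. Take $a=g(y)f(\xi)$ as in Lemma \ref{tight}, with $g=1$ on $Z_r$. Then
\[
|\langle\psi',\psi\rangle|\leq\|\psi'\|\Big(\limsup_{t\to\infty}\|\chi_{(tZ_r)^c}\psi_t\|+\eta(M)\Big).
\]
Letting $r,M\to\infty$ gives $\psi\perp\psi'$.
\end{proof}

\subsection{Characterizing $\Ran(\Omega)^\perp$}
\begin{proof}[Proof of part \ref{desc} of Theorem \ref{main}]
It remains to prove \eqref{product}. Indeed, the sets $\{g=1\}$ exhaust $U$, so \eqref{product} shows that $\Hint=\ker\Omega^*$.

If $\psi=\Omega\varphi$ with $\varphi\in\calD$, then \eqref{velocity} gives $G_N(t)\psi\to\Omega g(p)^{N^2+1}\varphi$. Thus \eqref{product} holds by dominated convergence.

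Now let $\psi\perp\Ran(\Omega)$. Fix $M$ and $f$ as in Lemma \ref{tight}. Take $N$ so large that
\begin{equation}\label{Nlarge}
\frac{|y|+|\xi|}N<\dist(\supp g,F)\quad\text{for all }y\in\supp g,\ \xi\in\supp f .
\end{equation}
For $0\leq j\leq N^2$, put $s_j=j/N$ and
\[
a^{(j)}(y,\xi)=f(\xi)\prod_{l=0}^jg\Big(\frac{y+s_l\xi}{1+s_l}\Big).
\]
Let $(y,\xi)\in\supp a^{(j)}$, $l\leq j$ and $s_l\leq\sigma\leq s_l+1/N$. Then $(y+\sigma\xi)/(1+s_l)$ lies within $|\xi|/N$ of $\supp g$, and hence in $U$. Therefore
\begin{equation}\label{inside}
[y,y+(s_j+1/N)\xi]\subset U\quad\text{on }\supp a^{(j)} .
\end{equation}
For $j<N^2$, Lemma \ref{egorov} thus applies to both $a^{(j)}$ and $a^{(j+1)}$ with $s=s_{j+1}$. We have $g(y/(1+s))\,a^{(j)}_s=a^{(j+1)}_s$, so together with (Q1) it gives
\[
e^{istH}g(x/t_{j+1})e^{-istH}\Op_t(a^{(j)})=\Op_t(a^{(j+1)})+o(1).
\]
Starting from Lemma \ref{tight} and using this $N^2$ times, we obtain
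\begin{equation}\label{almost}
\limsup_{t\to\infty}\|G_N(t)\psi\|\leq\eta(M)+\limsup_{t\to\infty}\|\Op_t(a^{(N^2)})\psi_t\| .
\end{equation}

Let $(y,\xi)\in\supp a^{(N^2)}$ and $y'=(y+N\xi)/(1+N)$. By \eqref{inside}, $[y,y']\subset U$. Also $y'\in\supp g$ and $|y'-\xi|=|y-\xi|/(1+N)$, so $[y',\xi]\subset U$ by \eqref{Nlarge}. Proposition \ref{WFprop}(c) now shows that $(y,\xi)\notin\WF(\psi)$. Hence the last term of \eqref{almost} vanishes. Letting $N\to\infty$ and then $M\to\infty$ proves \eqref{product}.
\end{proof}

\begin{proof}[Proof of part \ref{conf} of Theorem \ref{main}]
Let $\psi\in\Hint$ and $(y,\xi)\in\WF(\psi)$. We claim that $y\in F+F$. This is clear if $y\in F$. Otherwise, Proposition \ref{WFprop}(b) and (c) provide $\sigma,\theta\in(0,1]$ such that
\[
y_-=y-\sigma\xi\in F,\qquad y_+=(1-\theta)y+\theta\xi\in F .
\]
Then $\theta y_-+\sigma y_+=(\theta+\sigma(1-\theta))y$, which proves the claim.

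Let $K$ be compact and disjoint from $F+F$, so that $K\Subset U$. Take $M$ and $f$ as in Lemma \ref{tight}. The compact set $K\times\supp f$ misses $\WF(\psi)$, so there is $g\in\calG$, equal to $1$ on $K$, such that $\supp g\times\supp f$ also misses it. By \eqref{offWF} and Lemma \ref{tight}, $\limsup_t\|\chi_{tK}\psi_t\|\leq\eta(M)$. Since $M$ is arbitrary, we are done.
\end{proof}

\section{Construction of Bouncing States}
Let $d\geq2$, let $e,\nu\in\R^d$ be orthonormal, and let $\gamma\in(0,\frac\pi2)$. Consider the wedge and the planar sector
\[
Y=\{x\in\R^d\mid|x\cdot\nu|<(x\cdot e)\tan\gamma\},\qquad\Sigma=Y\cap\operatorname{span}(e,\nu),
\]
and let $Rx=x-2(x\cdot\nu)\nu$. Let $\ell:[0,\infty)\to\R$ be the continuous function that is affine on each interval $[2^n,2^{n+1}]$, $n\in\Z$, and satisfies $\ell(2^n)=(-2)^n/3$. Its slopes are $\pm1$. So for $\vartheta\in(0,\frac\pi2)$,
\[
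\zeta_\vartheta(s)=s\cos\vartheta\,e+\ell(s)\sin\vartheta\,\nu
\]
is a polygonal path of unit speed, and $\zeta_\vartheta(2s)=2R\zeta_\vartheta(s)$. Define $\vartheta_*$ by $\tan\vartheta_*=3\tan\gamma$, and put $\zeta=\zeta_{\vartheta_*}$. The vertices $P_n=\zeta(2^n)$ lie alternately on the two boundary rays of $\Sigma$, and between consecutive vertices $\zeta$ lies in $\Sigma$. See Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[dashed] (9,3)--(0,0)--(9,-3);
\draw[blue,thick,->] (0.25,0.083)--(0.5,-0.167)--(1,0.333)--(2,-0.667)--(4,1.333)--(8,-2.667)--(9,-1.667);
\fill[orange] (1,0.42) circle (0.08) (2,-0.8) circle (0.12) (4,1.52) circle (0.17) (8,-2.92) circle (0.23);
\node at (3.4,1.8) {$P_n$};
\node at (7,-3) {$P_{n+1}$};
\node at (7.5,0.8) {$\Sigma$};
\end{tikzpicture}
\caption{The path $\zeta$. The potential is supported near the vertices, just outside $Y$.}\label{fig}
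\end{figure}

\begin{proposition}\label{zigzag}
For every small $\delta>0$ there are $V\in C^\infty(\R^d;[0,1])$, a unit vector $\psi$, and an atomless probability measure $\mu$ on $[1-2\delta,1+2\delta]$ with the following properties.
\begin{enumerate}[label={(\alph*)}]
\item $V=0$ on $Y$, and $\supp V\subset\bigcup_{n\geq0}B(P_n,2^n\theta_n)$ for some $\theta_n\to0$.
\item With $H=H_0+V$, every bounded Lipschitz function $g$ on $\R^d$ satisfies
\[
\lim_{t\to\infty}\Big(\langle\psi_t,g(x/t)\psi_t\rangle-\int g\big(\zeta(kt)/t\big)\,d\mu(k)\Big)=0 .
\]
\end{enumerate}
\end{proposition}

\subsection{The classical mirrors}
Let $L(y,\xi)=(2Ry,R\xi)$. The next lemma describes one bounce, in units in which it takes place near $P_0$ at a time close to $1$. We follow the particle from time $\frac34$ to time $\frac32$.

\begin{lemma}\label{classical}
For every small $\delta>0$ there are numbers $\eta_j\in(0,\delta]$ tending to $0$, potentials $W_j\in C_c^\infty(\R^d;[0,1])$, and symbols $c_j\in C_c^\infty(\R^{2d};[0,1])$ with $\max c_j=1$, for $j\geq0$, such that the following holds. Here $\Phi_j^s$ is the Hamiltonian flow of $|\xi|^2/2+W_j(y)$.
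\begin{enumerate}
\item\label{c1} $\supp W_j\subset B(P_0,\eta_j)\setminus Y$.
\item\label{c2} If $(y,\xi)\in\supp c_j$, then $\big||\xi|-1\big|\leq\delta$ and
\[
\big|\pi\Phi_j^s(y,\xi)-\zeta\big((\tfrac34+s)|\xi|\big)\big|\leq\eta_j\quad\text{for }0\leq s\leq\tfrac34 .
\]
\item\label{c3} $c_i\circ L^{-1}\circ\Phi_j^{3/4}\geq c_j$ for $i\in\{j,j+1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a billiard orbit.} Let $D_\vartheta$ be the ball of radius $\varrho$ centered at $\zeta_\vartheta(1)-\varrho\nu$, and let $\omega_\vartheta=\cos\vartheta\,e+\sin\vartheta\,\nu$. The velocity of $\zeta_\vartheta$ is $\omega_\vartheta$ on $(\frac12,1)$ and $R\omega_\vartheta$ on $(1,2)$. So for $\varrho$ large and $\vartheta$ near $\vartheta_*$, the path $\zeta_\vartheta|_{[1/2,2]}$ is a billiard trajectory in $D_\vartheta$ with a single, transversal, reflection.

Let $\Psi_\vartheta^s$ be the billiard flow in $D_\vartheta$, and put
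\[
\calT_\vartheta=L^{-1}\circ\Psi_\vartheta^{3/4},\qquad z_{k,\vartheta}=(\zeta_\vartheta(3k/4),k\omega_\vartheta),\qquad z_*=z_{1,\vartheta_*}.
\]
By transversality, $\calT_\vartheta z$ is smooth in $(z,\vartheta)$ near $(z_*,\vartheta_*)$. The map $\calT_\vartheta$ preserves $|\xi|$, and it fixes $z_{k,\vartheta}$ for $k$ near $1$.

\emph{Step 2: the orbit attracts.} We compute the differential of $\calT_{\vartheta_*}$ at $z_*$. Write $\omega=\omega_{\vartheta_*}$, $\sigma=\omega\cdot\nu>0$, and
\[
\Pi u=u-\sigma^{-1}(u\cdot\nu)\omega,\qquad A=\frac{2\sigma}\varrho\,\Pi^{\mathsf T}\Pi .
\]
The matrix $A$ is symmetric, annihilates $\omega$ and is positive definite on $\omega^\perp$. We fix $\varrho$ so large that also $\|A\|<3$.

The trajectory from $z_*$ collides after time $\frac14$. Given a first-order variation $(\dot y,\dot\xi)$ of $z_*$, put $u=\dot y+\frac14\dot\xi$. The collision time varies by $-\sigma^{-1}u\cdot\nu$, the collision point by $\Pi u$, and the outer unit normal $\mathbf n$ by $\Pi u/\varrho$. Hence the reflected momentum $\xi-2(\xi\cdot\mathbf n)\mathbf n$ varies by
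\[
R\dot\xi-\tfrac2\varrho(\omega\cdot\Pi u)\nu-\tfrac{2\sigma}\varrho\Pi u=R(\dot\xi-Au),
\]
and the final position varies by
\[
\Pi u+\sigma^{-1}(u\cdot\nu)R\omega+\tfrac12R(\dot\xi-Au)=Ru+\tfrac12R(\dot\xi-Au).
\]
Applying $L^{-1}$, we find that in the variables $(u,\dot\xi)$ the differential is
\[
(u,\dot\xi)\mapsto\big(\tfrac12(u+\dot\xi-Au),\ \dot\xi-Au\big).
\]

The tangent space $\{\dot\xi\perp\omega\}$ of $\{|\xi|=1\}$ splits into invariant subspaces. One is the line through $(\omega,0)$, with eigenvalue $\frac12$. The others are planes, one for each eigenvalue $\kappa\in(0,3)$ of $A|_{\omega^\perp}$, with characteristic polynomial
\[
\lambda^2-\tfrac{3-\kappa}2\lambda+\tfrac12 .
\]
Its roots have product $\frac12$ and positive sum, and its value at $\lambda=1$ is $\kappa/2>0$. So both roots lie in the open unit disc.

\emph{Step 3: shrinking neighborhoods.} Near $z_*$, use the coordinates $k=|\xi|$ and $w=(y,\xi-(\xi\cdot\omega)\omega)$. By Step 2, there is a Euclidean norm $|\cdot|_*$ in which the differential with respect to $w$ is a strict contraction. Put $\mathsf d_\vartheta(z)=|w(z)-w(z_{k,\vartheta})|_*$, where $k=|\xi|$. By smoothness, there are $q_0\in(0,1)$, $C_*\geq1$ and $\delta_0\in(0,\frac19)$ such that
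\begin{align}
\mathsf d_{\vartheta'}(\calT_\vartheta z)&\leq q_0\mathsf d_\vartheta(z)+C_*|\vartheta-\vartheta'|,\label{contract}\\
\big|\pi\Psi_\vartheta^sz-\zeta_\vartheta\big((\tfrac34+s)k\big)\big|&\leq C_*\mathsf d_\vartheta(z),\qquad0\leq s\leq\tfrac34,\label{track}
\end{align}
whenever $|k-1|$, $|\vartheta-\vartheta_*|$, $|\vartheta'-\vartheta_*|$ and $\mathsf d_\vartheta(z)$ are at most $\delta_0$. We may also assume that the collision point is then within $C_*\mathsf d_\vartheta(z)$ of $\zeta_\vartheta(1)$.

The linear function $x\cdot(\cos\gamma\,\nu-\sin\gamma\,e)$ is negative on $Y$, and at $\zeta_\vartheta(1)$ it equals $\frac13\cos\gamma\cos\vartheta(\tan\vartheta-\tan\vartheta_*)$. So $\dist(\zeta_\vartheta(1),Y)\geq c(\vartheta-\vartheta_*)$ for some $c>0$. Choose $M>3C_*/c$, and then $q<1$ so close to $1$ that
\[
q_0+C_*M(1-q)<q^2 .
\]
Given $\delta\leq\delta_0$, set
\[
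\eta_j=\delta q^j,\qquad r_j=\frac{\eta_j}{3C_*+2M},\qquad\vartheta_j=\vartheta_*+Mr_j,
\]
and let $\mathcal N_j$ be the compact set $\{|k-1|\leq\delta,\ \mathsf d_{\vartheta_j}\leq r_j\}$. By \eqref{contract},
\begin{equation}\label{trap}
\mathsf d_{\vartheta_i}(\calT_{\vartheta_j}z)<q^2r_j\leq qr_i\qquad\text{for }z\in\mathcal N_j,\ i\in\{j,j+1\}.
\end{equation}

\emph{Step 4: smoothing.} Fix $j$, and let $\rho$ be the signed distance to $\partial D_{\vartheta_j}$, positive outside the ball. Let $\beta\in C^\infty(\R)$ vanish on $(-\infty,0]$, equal $1$ on $[1,\infty)$, and satisfy $\beta'>0$ on $(0,1)$. Let $\phi\in C_c^\infty(B(\zeta_{\vartheta_j}(1),3C_*r_j);[0,1])$ equal $1$ on the concentric ball of radius $2C_*r_j$. For small $\epsilon>0$, put $W_j=\phi\,\beta(\rho/\epsilon)$. Since $|\zeta_{\vartheta_j}(s)-\zeta(s)|\leq sMr_j$, our choice of $M$ gives \eqref{c1}.

A trajectory of $\Phi_j$ starting in $\mathcal N_j$ agrees with the billiard trajectory up to the collision, which occurs at a time $s_1$ and a point $y_1$ with outer normal $\mathbf n$. Write its position afterwards as $y_1+\epsilon X((s-s_1)/\epsilon)$. As $\epsilon\to0$, the right side of the equation for $X$ converges, locally in $C^1$, to that of
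\[
X''=-\beta'(\mathbf n\cdot X)\,\mathbf n,\qquad X(0)=0,\quad X'(0)=\xi .
\]
The normal energy $(\xi\cdot\mathbf n)^2/2$ ranges over a compact subset of $(0,1)$. So the limiting solution reaches $\{\mathbf n\cdot X=-1\}$ in bounded time, with velocity $\xi-2(\xi\cdot\mathbf n)\mathbf n$. Thus, after a time $O(\epsilon)$, the true trajectory is back inside $D_{\vartheta_j}$, within $O(\epsilon)$ of $y_1$, and has the reflected velocity up to $o(1)$. Its speed is exactly $k$ by conservation of energy. Since the ball is convex and the billiard trajectory ends in its interior, the motion is then free until time $\frac34$.

All of this is uniform on $\mathcal N_j$. We may therefore fix $\epsilon$ so small that \eqref{trap} holds with $L^{-1}\circ\Phi_j^{3/4}$ in place of $\calT_{\vartheta_j}$, and that $|\pi\Phi_j^s-\pi\Psi_{\vartheta_j}^s|\leq C_*r_j$ on $\mathcal N_j$ for $0\leq s\leq\frac34$.

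Finally, take $\alpha_1\in C_c^\infty((1-\delta,1+\delta);[0,1])$ with $\alpha_1(1)=1$, and $\alpha_2\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-q,q]$. Put $c_j=\alpha_1(k)\alpha_2(\mathsf d_{\vartheta_j}/r_j)$ on $\mathcal N_j$ and $c_j=0$ elsewhere. Then \eqref{c2} follows from \eqref{track}. On $\mathcal N_j$ we have $c_i\circ L^{-1}\circ\Phi_j^{3/4}=\alpha_1(k)\geq c_j$, which gives \eqref{c3}.
\end{proof}

\subsection{The quantum state}
We use the mirror $W_j$ only at scales so large that the errors of the semiclassical approximation are summable.

\begin{proof}[Proof of Proposition \ref{zigzag}]
Let $E$ be the closure of $\bigcup_{m\in\Z\setminus\{0\}}B(P_m,2^m\delta)$. For $m\neq0$, the distance from $P_m$ to the arc $\zeta([\frac23,\frac53])$ is at least a fixed multiple of $\max(1,2^m)$. Take $\delta<\frac1{18}$ so small that the arc has distance more than $2\delta$ from $E$ and that Lemma \ref{classical} applies. By part \eqref{c2} of that lemma,
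\begin{equation}\label{away}
\dist(\pi\Phi_j^s(\supp c_j),E)>\delta\ \text{ for }0\leq s\leq\tfrac34,\qquad\dist(\pi(\supp c_j),E')\geq\tfrac\delta2,
\end{equation}
where $E'$ is the $\frac\delta2$-neighborhood of $E\cup B(P_0,\delta)$.

Let $0<n_0<n_1<\cdots$ be integers to be chosen, and let $j(n)=j$ for $n_j\leq n<n_{j+1}$. For $n\geq n_0$, define
\[
V_n(x)=W_{j(n)}(2^{-n}R^nx),\qquad J_n=\Op_1(c_{j(n)}\circ L^{-n}),\qquad\tau_n=\tfrac34\,2^n .
\]
The $V_n$ have disjoint supports, and $V=\sum_nV_n$ satisfies (a). Put $H^{(n)}=H_0+V_n$ and $Q_n=e^{i\tau_nH}J_ne^{-i\tau_nH}$.

\emph{Estimates for one bounce.} Write $T=2^n$ and $j=j(n)$, and let $0\leq s\leq\frac34$. Below, $C_j$ depends on $j$ and $\delta$, but not on $n$ or on the choice of $n_0,n_1,\dots$. We take $n$ even; for odd $n$ one first conjugates by $u\mapsto u\circ R$. Then
\[
V_n=W_j(x/T),\quad J_n=\Op_T(c_j),\quad J_{n+1}=\Op_T(c_{j(n+1)}\circ L^{-1}),\quad0\leq V-V_n\leq\chi_{TE}.
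\]
Fix a smooth function $f(\xi)$ equal to $1$ for $\big||\xi|-1\big|\leq\delta$ and vanishing for $\big||\xi|-1\big|\geq2\delta$. By (Q1), (Q3) and \eqref{away},
\begin{equation}\label{e0}
\|J_n\|\leq1+C_jT^{-1/2},\qquad\|\chi_{TE'}J_n\|+\|(1-f(p))J_n\|\leq C_jT^{-1}.
\end{equation}
By (Q5),
\begin{equation}\label{eg}
\|e^{-isTH^{(n)}}J_ne^{isTH^{(n)}}-\Op_T(c_j\circ\Phi_j^{-s})\|\leq C_jT^{-2}.
\end{equation}
With (Q3) and \eqref{away}, this gives $\|(V-V_n)e^{-isTH^{(n)}}J_n\|\leq C_jT^{-2}$. Duhamel's formula then yields
\begin{equation}\label{e1}
\|(e^{-isTH}-e^{-isTH^{(n)}})J_n\|\leq C_jT^{-1}.
\end{equation}
By \eqref{e1} and its adjoint, we may replace $H^{(n)}$ by $H$ in \eqref{eg} at the cost of $C_jT^{-1}$. Take $s=\frac34$, so that $sT=\tau_{n+1}-\tau_n$. Part \eqref{c3} of Lemma \ref{classical} says that $c_j\circ\Phi_j^{-3/4}\leq c_{j(n+1)}\circ L^{-1}$. Hence (Q2) gives
\begin{equation}\label{e2}
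Q_n\leq Q_{n+1}+C_jT^{-1}.
\end{equation}

Now let $g$ be $1$-Lipschitz with $|g|\leq1$, and put $\tau=\frac34+s$ and $t=\tau T$. We claim that
\begin{equation}\label{e3}
\big\|\big(e^{isTH^{(n)}}g(x/t)e^{-isTH^{(n)}}-g(\zeta(t|p|)/t)\big)J_n\big\|\leq C\eta_j+C_jT^{-1/2},
\end{equation}
uniformly in $g$ and $s$, with $C$ absolute. Note that $\zeta(t|\xi|)/t=\zeta(\tau|\xi|)/\tau$. Mollify the Lipschitz functions $g(y/\tau)$ and $g(\zeta(\tau|\xi|)/\tau)$ at scale $\eta_j$, and call the results $g_1(y)$ and $g_2(\xi)$. This changes each by at most $C\eta_j$, and $g_1,g_2$ lie in a bounded subset of $C_b^\infty$ that depends only on $\eta_j$. By part \eqref{c2} of Lemma \ref{classical}, $|(g_1\circ\pi\Phi_j^s-g_2)c_j|\leq C\eta_j$. So \eqref{e3} follows from (Q5) and (Q1).

\emph{Choice of the state.} Choose the $n_j$ so large that $C_j\sum_{n\geq n_j}2^{-n/2}\leq2^{-j-3}$. By (Q2), we may also assume that $\langle u,Q_{n_0}u\rangle\geq\frac12$ for some unit vector $u$. Now all the errors above tend to $0$ as $n\to\infty$, and those in \eqref{e2} have sum at most $\frac14$. The self-adjoint operators $Q_n$ are uniformly bounded and increase up to these summable errors. They therefore converge strongly to some $Q\geq Q_{n_0}-\frac14$, and in particular $Q\neq0$.

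Choose $\varphi$ so that $\psi=Q\varphi$ is a unit vector. Then
\begin{equation}\label{state}
\psi_{\tau_n}=J_n\varphi_{\tau_n}+o(1).
\end{equation}
Let $\mu_n$ be the distribution of $|p|$ in the state $\psi_{\tau_n}$. By \eqref{state}, \eqref{e1} and \eqref{e3}, uniformly for $\tau_n\leq t\leq\tau_{n+1}$,
\begin{equation}\label{mun}
\langle\psi_t,g(x/t)\psi_t\rangle=\int g(\zeta(kt)/t)\,d\mu_n(k)+o(1).
\end{equation}

\emph{Convergence of $\mu_n$.} By \eqref{e0} and \eqref{state}, up to $o(1)$ the vector $\psi_{\tau_n}$ is supported at distance at least $2^{n-1}\delta$ from $\supp V$ and from the origin. For nonreal $\lambda$, the operator $(H_0-\lambda)^{-1}$ is convolution with an integrable function, so $\|V(H_0-\lambda)^{-1}\psi_{\tau_n}\|\to0$. The resolvent identity gives
\[
\langle\psi_{\tau_n},(H_0-\lambda)^{-1}\psi_{\tau_n}\rangle\to\langle\psi,(H-\lambda)^{-1}\psi\rangle .
\]
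Hence $\mu_n$ converges weakly to the distribution $\mu$ of $\sqrt{2H}$ in the state $\psi$. By \eqref{e0}, $\mu$ is supported in $[1-2\delta,1+2\delta]$. Since $\psi_{\tau_n}\to0$ weakly, $\psi$ is orthogonal to all eigenvectors of $H$, so $\mu$ has no atoms.

Weak convergence of probability measures is uniform on the class of $1$-Lipschitz functions bounded by $1$. The functions $k\mapsto g(\zeta(kt)/t)$ belong to this class, so \eqref{mun} implies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounce}]
The point $y_0\in U$ lies on a segment with endpoints in $F$. Shorten the segment so that its endpoints still lie in $F$ and its interior lies in $U$. The endpoints are linearly independent, since otherwise $y_0$ would be a nonnegative multiple of one of them. They span a sector $\Sigma$ as above, with $y_0\in\Sigma\subset U$ and both boundary rays in $F$. If $U$ is the circular cone with axis $e$ and aperture $2\gamma<\pi$, we take for $\Sigma$ the section of $U$ by a plane containing $e$ and $y_0$. In that case $U\subset Y$, which will give the last assertion of the theorem.

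The segment $\zeta([1,2])$ joins the two boundary rays, so $y_0=\lambda\zeta(s_0)/s_0$ for some $s_0\in(1,2)$ and $\lambda>0$. Replacing $V(x)$ by $\lambda^2V(\lambda x)$ and $\psi_t(x)$ by $\lambda^{d/2}\psi_{\lambda^2t}(\lambda x)$ multiplies $x/t$ by $\lambda$. We may thus assume $\lambda=1$. Apply Proposition \ref{zigzag} with $2\delta<r$.

(i) On $\supp V$ we have $\dist(x,F)=o(|x|)$ as $|x|\to\infty$. On $tK$ we have $\dist(x,F)\geq c_K|x|$ with $c_K>0$. So these sets are disjoint for large $t$.

(ii) For $t=4^m$ we have $\zeta(kt)/t=\zeta(k)$. Let $g\in C_c^\infty(\R^d;[0,1])$ equal $1$ on the arc $\zeta([1-2\delta,1+2\delta])$. Then $\|(1-g(x/t))\psi_t\|\to0$ along these times. By \eqref{velocity}, $|\langle\Omega\varphi,\psi\rangle|\leq\|g(p)\varphi\|$ for all $\varphi\in\calD$. The arc is a compact set of measure zero, so the right side can be made arbitrarily small.

(iii) For $t=4^ms_0$, the point $\zeta(kt)/t=\zeta(ks_0)/s_0$ lies within $2\delta$ of $y_0$ for all $k\in\supp\mu$. This gives the second identity. For the first, let $\eta>0$ be small and put
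\[
K_\eta=\{k\zeta(s)/s\mid|k-1|\leq2\delta,\ \dist(\log_2s,\Z)\geq\eta\}.
\]
Since $\zeta(4s)=4\zeta(s)$, this is a compact subset of $\Sigma\subset U$. Take $g\in\calG$ equal to $1$ on $K_\eta$, and let $K=\supp g$. Proposition \ref{zigzag} gives
\[
\liminf_{t\to\infty}\|\chi_{tK}\psi_t\|^2\geq1-\sup_{t>0}\mu\{k\mid\dist(\log_2(kt),\Z)<\eta\}.
\]
Within $\supp\mu$, the last set is covered by at most two intervals of length $O(\eta)$. As $\mu$ has no atoms, the supremum tends to $0$ with $\eta$.
\end{proof}

\section{Examples}\label{Examples}

\begin{example}[Families of circular cones]
In the setting of Example \ref{family}, suppose that the vertices $x_i$ form a bounded set. Then, whatever the apertures,
\begin{equation}\label{BM1}
\Ran(\Omega)=\overline{\{\psi\mid\exists v>0:\ \|\chi_{\calA_{vt}^c}\psi_t\|\to0\}} .
\end{equation}
If $F$ is convex, then also
\begin{equation}\label{BM2}
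\Ran(\Omega)^\perp=\{\psi\mid\forall v>0:\ \|\chi_{\calA_{vt}}\psi_t\|\to0\}.
\end{equation}
These are the identities obtained in \cite{BM2} for apertures at least $\pi$, in which case $F$ is an intersection of convex cones.

To prove them, recall that for bounded $V$ and Schwartz $\psi$ one has $\||x|\psi_t\|=O(t)$ \cite{RS}. By density, $\lim_{r\to\infty}\limsup_t\|\chi_{\{|x|>rt\}}\psi_t\|=0$ for all $\psi$. For large $t$, we have $\calA_{vt}\subset tZ$ with $Z=\{y\mid\dist(y,F)\geq v/2\}$. Together with \eqref{KinA} and Proposition \ref{stay}, these facts show that the set under the closure in \eqref{BM1} lies between $\Hscat$ and $\Ran(\Omega)$, and that the right side of \eqref{BM2} is $\Hsur$.

Some restriction on the vertices is needed here. For $V=0$ and the family of all translates of one cone, $\calA_r=\R^d$ although $\calD\neq\calH$.
\end{example}

\begin{example}[Single cone]
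Let $d\geq2$ and let $U$ be a circular cone of aperture less than $\pi$. Theorem \ref{bounce} and \eqref{KinA} give a smooth bounded $V$ vanishing on $U$, and a unit vector $\psi\perp\Ran(\Omega)$, such that
\[
\lim_{v\to0}\liminf_{t\to\infty}\|\chi_{\calA_{vt}}\psi_t\|=1 .
\]
In particular $\|V\psi_t\|\to0$. So the threshold $\pi$ is sharp for \eqref{BM2}, and replacing the limit in \eqref{BM2} by a time average or a lower limit does not help.
\end{example}

\begin{example}[Subspace potentials]
If $F$ is a proper linear subspace, then $\calD=\calH$ and \eqref{surface} holds for every admissible $H$. This extends the decomposition of \cite{BM1} to the long-range potentials of Example \ref{long}, and to operators that are arbitrary within distance $o(|x|)$ of $F$.
\end{example}

\begin{example}[Unions of rays]
If $F$ is a finite union of rays, then $F+F$ is a finite union of planar sectors and may be much smaller than the convex hull of $F$. For the three positive coordinate axes in $\R^3$, interacting states can cross each face of the positive octant, but $x/t$ leaves every compact subset of its interior.

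The mirrors in Theorem \ref{bounce} have diameter $o(|x|)$, but their diameters are unbounded. For the broken line of \cite{BM2}, with $V$ supported within a \emph{fixed} distance of two rays in $\R^2$, Theorem \ref{main} applies, but we do not decide whether $\Hint=\Hsur$.
\end{example}

\begin{example}[Slowly varying potentials]
Let $H=H_0+V$ be admissible, with $V\in C^1(\R^d)$ bounded and $|x||\nabla V(x)|\to0$ as $|x|\to\infty$. Then $\Hint=\Hsur$ for every $U$.

Indeed, the kernel bound \eqref{kernel} gives $[V,\Op_t(a)]=o(t^{-1})$ for $a\in C_c^\infty((\R^d\setminus\{0\})\times\R^d)$. So the proofs of Lemma \ref{egorov} and Proposition \ref{WFprop}(b) work with $\R^d\setminus\{0\}$ in place of $U$. Thus $y\in[0,\xi]$ for all $(y,\xi)\in\WF(\psi)$, and if $y\in U$ this forces $[y,\xi]\subset U$. For $\psi\in\Hint$, Proposition \ref{WFprop}(c) then shows that $\WF(\psi)$ misses $U\times\R^d$. We conclude as in the proof of part \ref{conf}.

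This rate is nearly optimal. The integers $n_j$ in the proof of Proposition \ref{zigzag} may be taken as large as we please. Hence in Theorem \ref{bounce} we can arrange $|x||\nabla V(x)|\leq h(|x|)$ for any prescribed positive function $h$ tending to infinity.
\end{example}

\appendix
\section{Properties of the Quantization $\Op_T$}\label{App}
For $a\in C_b^\infty(\R^{2d})$ and $T\geq1$, let
\[
\Op_T(a)u(x)=(2\pi)^{-d}\iint e^{i(x-x')\cdot\xi}\,a\Big(\frac{x+x'}{2T},\xi\Big)u(x')\,dx'\,d\xi .
\]
Then $\Op_T(g(y))=g(x/T)$, $\Op_T(f(\xi))=f(p)$ and $\Op_T(a)^*=\Op_T(\bar a)$.

\begin{lemma}
Let $a,b\in C_b^\infty(\R^{2d})$. The estimates below are uniform for bounded families of symbols, supported in a fixed compact set in \textup{(Q3)} and \textup{(Q4)}.
\begin{enumerate}[label={\textup{(Q\arabic*)}}]
\item (Products) $\Op_T(a)\Op_T(b)=\Op_T(ab)+O(T^{-1})$, and this remains true if $b$ is linear. Also, $\|\Op_T(a)\|\leq\sup|a|+O(T^{-1/2})$.
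\item (Positivity) If $a\geq0$, then $\Op_T(a)\geq-CT^{-1}$. For each $z\in\R^{2d}$ there are unit vectors $u_T$ with $\langle u_T,\Op_T(a)u_T\rangle\to a(z)$.
\item (Localization) If $a\in C_c^\infty$, then $p^\alpha\Op_T(a)=O(1)$ for every multi-index $\alpha$. If moreover the Borel set $E$ has positive distance from $\pi(\supp a)$, then $\chi_{TE}\,p^\alpha\Op_T(a)$ and $p^\alpha\Op_T(a)\chi_{TE}$ are $O(T^{-\infty})$.
\item (Commutators) If $a\in C_c^\infty$ and $w$ is a bounded Lipschitz function of $x$, then $\|[w,\Op_T(a)]\|\leq C\|\nabla w\|_\infty$, and
\[
i[H_0,\Op_T(a)]=T^{-1}\Op_T(\xi\cdot\nabla_ya),\qquad\partial_T\Op_T(a)=-T^{-1}\Op_T(y\cdot\nabla_ya).
\]
\item (Egorov's theorem) Let $W\in C_c^\infty(\R^d)$ be real, let $\Phi^s$ be the Hamiltonian flow of $|\xi|^2/2+W(y)$, and let $H_T=H_0+W(x/T)$. Uniformly for $|s|\leq1$,
\[
e^{isTH_T}\Op_T(a)e^{-isTH_T}=\Op_T(a\circ\Phi^s)+O(T^{-2}).
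\]
\end{enumerate}
\end{lemma}
\begin{proof}
The dilation $x=Ty$ turns $\Op_T$ into the semiclassical Weyl quantization with $h=1/T$. The product formula and the sharp G\aa rding inequality in (Q2) are proved in \cite[Chapter 4]{Zworski}. The norm bound follows by applying them to $\sup|a|^2-|a|^2$, and the $u_T$ are Gaussian coherent states centered at $z$.

For $a\in C_c^\infty$, integration by parts in $\xi$ shows that the kernel $\mathcal K$ of $p^\alpha\Op_T(a)$ satisfies
\begin{equation}\label{kernel}
|\mathcal K(x,x')|\leq C_m(1+|x-x'|)^{-m}\,\chi_{\pi(\supp a)}\Big(\frac{x+x'}{2T}\Big)
\end{equation}
for every $m$. Schur's test gives (Q3) and the bound in (Q4). The two identities in (Q4) follow by differentiating the kernel.

For (Q5), the even-order terms of the Weyl product cancel in a commutator \cite[Chapter 4]{Zworski}, so
\[
iT[H_T,\Op_T(b)]=\Op_T(\xi\cdot\nabla_yb-\nabla W\cdot\nabla_\xi b)+O(T^{-2}).
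\]
All derivatives of $\Phi^s$ of positive order are bounded for $|s|\leq1$, so $a\circ\Phi^s$ stays in a bounded subset of $C_b^\infty$. Hence the $\sigma$-derivative of $e^{i\sigma TH_T}\Op_T(a\circ\Phi^{s-\sigma})e^{-i\sigma TH_T}$ is $O(T^{-2})$. Integrating from $0$ to $s$ completes the proof.
\end{proof}

\end{document}
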